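# Simple closed geodesics on a hyperbolic regular tetrahedron via the Euclidean algorithm

Claude

*Autonomous unpublished manuscript*

**Abstract.** Borisenko and Sukhorebska classified the simple closed geodesics on a regular tetrahedron in hyperbolic space. We give a short elementary proof. Replacing two opposite edges by two other diagonals presents the same surface as a new tetrahedron with congruent faces, and performs one step of the Euclidean algorithm on the type of a geodesic. Existence, uniqueness and completeness then follow from one induction. The same operation gives the asymptotic number of simple closed geodesics of bounded length, with a corrected constant.

## 1. Introduction

Let $S$ be the surface of a regular tetrahedron in hyperbolic space of curvature $-1$, with face angle $\alpha\in(0,\pi/3)$. Geodesics are unoriented. A simple closed geodesic has *type* $(p,q)$ if it meets each edge of one opposite pair $p$ times, each edge of a second pair $q$ times, and each edge of the third pair $p+q$ times.

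**Theorem 1** (Borisenko–Sukhorebska [1, Theorem 1]). *Every simple closed geodesic on $S$ has type $(p,q)$ for some coprime integers $0\le p\le q$. For every such pair, and every assignment of the numbers $p,q,p+q$ to the three pairs of opposite edges, exactly one simple closed geodesic has these intersection numbers. In particular, the geodesic of type $(p,q)$ exists and is unique up to a symmetry of the tetrahedron.*

All references to [1] are to its arXiv version of March 2019. The statement there has $p<q$, but the type $(1,1)$ also occurs, and is pictured in [1]. Symmetries must include reflections, because rotations permute the three pairs of edges only cyclically. Thus there are three geodesics of each of the types $(0,1)$ and $(1,1)$, and six of every other type.

### Known proofs

The proof in [1] starts from the classification on the Euclidean tetrahedron and from results of Protasov [7]. It shows that geodesics pass through midpoints of edges, and constructs them for $\alpha\le\pi/4$. It reaches all $\alpha<\pi/3$ by a continuity argument, which needs a trigonometric lower bound on the distance from a simple geodesic to the vertices.

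The shortest other route I know uses the theory of cone surfaces. On a compact hyperbolic surface with all cone angles less than $\pi$, every essential non-peripheral simple closed curve is homotopic, in the complement of the cone points, to a unique simple closed geodesic (Tan–Wong–Zhang [9, Theorem 4.1]; see also Dryden–Parlier [3, §2]). This is proved by taking a length-minimizing limit with the Arzelà–Ascoli theorem, and then showing that the limit avoids the cone points, is simple and is unique. To deduce Theorem 1 one needs two more facts: the classification of simple closed curves on the four-punctured sphere [4, Chapter 2], and the fact that a geodesic meets the edges minimally within its homotopy class.

### What is new

The contribution is the proof in Section 2. It uses no minimization, deformation, trigonometry, homotopy theory or prior classification of curves. Apart from congruence and convexity of polygons, it needs two facts about the hyperbolic plane:

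- the angle sum of a triangle is less than $\pi$;
- two complete lines that stay within a bounded distance of each other coincide.

The proof is constructive. It exhibits each simple closed geodesic as the quadrilateral of midlines of a triangulation of $S$.

The combinatorial ingredients have precedents. The pattern $p,q,p+q$ of Lemma 1 appears in [7]. The formula in Lemma 2 is a case of the standard rule for intersection numbers under a flip [5]. The link between flips and the Euclidean algorithm is classical for ideal triangulations of the punctured torus; see [8]. Everything needed from these ideas is proved below.

Section 3 treats the counting theorem of [1]. It is not needed for Theorem 1.

## 2. Proof of Theorem 1

Away from its four vertices, $S$ is locally isometric to the hyperbolic plane $\mathbb H^2$. The total angle at each vertex is $3\alpha<\pi$. A path through a vertex can therefore be shortened, so geodesics avoid the vertices.

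A **frame** is a decomposition of $S$ into four hyperbolic triangles such that

- its vertices are the four vertices of $S$;
- the triangles are glued like the faces of a tetrahedron;
- opposite edges have equal lengths.

The actual faces form the *standard frame*. The edges of other frames are geodesic arcs in $S$, which may cross the standard edges. The four faces of a frame are congruent, since they have the same side lengths.

A simple closed geodesic crosses the edges of any frame transversally, since otherwise it would run along an edge into a vertex. So it meets each face in finitely many disjoint chords, each joining two different sides.

**Lemma 1.** *In any frame, a simple closed geodesic $\gamma$ meets opposite edges equally often. The largest of the three resulting numbers is the sum of the other two.*

We call these three numbers the **weights** of $\gamma$ in the frame.

*Proof.* Write $[XY]$ for the number of points of $\gamma$ on the edge $XY$. In a face $XYZ$, the number of chords cutting off the corner at $X$ is
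$$\tfrac12\big([XY]+[XZ]-[YZ]\big)\ge0 .$$
Call the corner *empty* if this number is zero.

Every vertex $X$ has an empty corner. Otherwise, in each of the three faces at $X$, the innermost chord around $X$ joins the points of $\gamma$ nearest to $X$ on the two edges. These three chords close up and cut off three triangles. Since $\gamma$ is straight where it crosses an edge, the six angles of these triangles along $\gamma$ add up to $3\pi$. This is impossible, because each triangle has angle sum less than $\pi$.

Name the vertices $A,B,C,D$ so that $[AB]$ is maximal. Then the corner $CAD$ is empty. Indeed, if another corner at $A$ is empty, say $BAC$, then $[AB]+[AC]=[BC]\le[AB]$. So $[AC]=0$, and $CAD$ is empty too. Likewise $CBD$ is empty. Hence
$$[AC]+[AD]=[CD]=[BC]+[BD].\tag{1}$$
The faces $ABC$ and $ABD$ give
$$[AC]+[BC]\ge[AB],\qquad [AD]+[BD]\ge[AB].\tag{2}$$
By (1), the left sides in (2) add up to $2[CD]\le2[AB]$. So both inequalities are equalities, and $[AB]=[CD]$. Comparing with (1) gives $[AD]=[BC]$ and $[AC]=[BD]$. ∎

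**Lemma 2 (flip).** *In any frame, any pair of opposite edges can be replaced by another pair, giving a new frame with the following property. If a simple closed geodesic has weights $(p,q,r)$, with $r$ on the replaced pair, then its new weights are*
$$\big(p,\ q,\ 2\max(p,q)-r\big).$$

*Proof.* Erase the opposite edges $AB$ and $CD$. This leaves two quadrilaterals with common boundary $ACBD$. Both are convex, because **the whole angle of $S$ at a vertex is less than $\pi$**. Draw in each quadrilateral its other diagonal. One new diagonal joins $C$ to $D$ and the other joins $A$ to $B$, so the four new triangles are again glued like a tetrahedron.

The permutation $A\leftrightarrow C$, $B\leftrightarrow D$ preserves the edge lengths of the old frame. It therefore defines an isometry of $S$, which exchanges the two quadrilaterals and their new diagonals. So the new diagonals have equal length, and we have a frame.

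Now consider the chords of the geodesic in one of the quadrilaterals. Suppose $i$ of them join adjacent sides and $j$ join opposite sides. A chord of the first kind crosses exactly one diagonal, and has one end on each pair of opposite sides. A chord of the second kind crosses both diagonals. All chords of the second kind join the same two sides, because they are disjoint. So, if $r'$ is the new weight,
$$r+r'=i+2j,\qquad \{2p,2q\}=\{i,\ i+2j\}.$$
Thus $r+r'=2\max(p,q)$. ∎

**Lemma 3 (midlines).** *In any frame, exactly one simple closed geodesic misses a given pair of opposite edges. It consists of four midlines of equal length, one in each face, and its weights are $(0,1,1)$.*

*Proof.* Let the pair be $AB$, $CD$. Join the midpoints of $AC$, $CB$, $BD$, $DA$ cyclically, by one segment in each face. This gives a simple closed curve $\mu$.

Unfold the faces $ABC$ and $DCB$ into $\mathbb H^2$ along $BC$. Since opposite edges are equal, the half-turn about the midpoint of $BC$ exchanges these triangles and takes $AC$ to $DB$. So it exchanges the two segments of $\mu$ that meet at this midpoint, and they are collinear and of equal length. The same holds at the other three midpoints. Hence $\mu$ is a geodesic.

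Let $\gamma$ be any simple closed geodesic missing $AB$ and $CD$. In each face only two sides are available to it, so it too crosses $AC,CB,BD,DA$ cyclically. Unfold the faces into $\mathbb H^2$ in this order, indefinitely in both directions. Then $\gamma$ and $\mu$ unfold to complete lines running through the same chain of congruent triangles. These lines stay within a bounded distance of each other, so they coincide. They therefore cross each edge of the chain at the same point, and $\gamma=\mu$. ∎

**Proof of Theorem 1.** We prove the following for all frames at once.

> Let $0\le p\le q$ with $q\ge1$, and assign $p,q,p+q$ in any order to the pairs of opposite edges of a frame. The number of simple closed geodesics with these weights is $1$ if $\gcd(p,q)=1$, and $0$ otherwise.

We use induction on the largest weight $p+q$. If $p=0$, the claim is Lemma 3. If $p>0$, flip the pair to which $p+q$ is assigned. By Lemma 2, a simple closed geodesic has weights $(p,q,p+q)$ in the old frame if and only if it has weights $(p,q,q-p)$ in the new one. The new triple consists of $p$, $q-p$ and their sum $q$. Since $q<p+q$ and $\gcd(p,q-p)=\gcd(p,q)$, the claim follows by induction.

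Apply Lemma 1 and the claim to the standard frame. This gives the first two assertions of the theorem. The last follows because the symmetries of the regular tetrahedron induce every permutation of the three pairs of opposite edges. ∎

**Example.** Four flips turn a geodesic of type $(2,5)$ into a quadrilateral of midlines:
$$(2,5,7)\to(2,5,3)\to(2,1,3)\to(2,1,1)\to(0,1,1).$$

**Remark.** Regularity was needed only for the assertion about symmetries. The rest of the proof applies to every hyperbolic tetrahedron with equal opposite edges. Its total angle at a vertex is the angle sum of a face, which is less than $\pi$.

## 3. Counting by length

Let $N(L,\alpha)$ be the number of simple closed geodesics on $S$ of length at most $L$.

**Theorem 2.** *For each $\alpha\in(0,\pi/3)$ there is a constant $c(\alpha)>0$, given by (5) below, such that*
$$N(L,\alpha)=c(\alpha)L^2+O(L\ln L)\qquad(L\to\infty).$$
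*As $\alpha\to\pi/3$ we have $c(\alpha)\to\infty$. As $\alpha\to0$, $c(\alpha)$ tends to a limit $c_0$ with $0.067<c_0<0.070$.*

This is [1, Theorem 2] except for the constant. The value $c_0=27/(32\pi^2\ln^23)=0.0708\ldots$ stated there is incorrect, as the bounds above show. The derivation in [1] treats a necessary condition for length at most $L$ as also sufficient, and it counts three geodesics of each type.

We follow the strategy that McShane and Rivin [6] used for the punctured torus: show that length is a norm, then count primitive lattice points. Here the norm property comes from flips.

### Labels

By Theorem 1, the simple closed geodesics correspond bijectively to the pairs $\pm z$ of primitive vectors $z=(x,y)\in\mathbb Z^2$. The geodesic $\gamma_z$ is the one with standard weights $(|x|,|y|,|x+y|)$. Define $f=f_\alpha$ on $\mathbb Z^2$ by
$$f(kz)=\tfrac14\,|k|\operatorname{length}(\gamma_z)\qquad(z\text{ primitive},\ k\in\mathbb Z).$$

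Say that a pair of opposite edges of a frame has *label* $e\in\mathbb Z^2$ if every $\gamma_z$ has weight $|\det(z,e)|$ on it. Labels are taken up to sign. The standard frame has labels $u,v,u+v$ for the basis $u=(0,-1)$, $v=(1,0)$. (Such triples are Conway's superbases [2].)

Lemma 2 and the identity $|a+b|+|a-b|=2\max(|a|,|b|)$ show that a flip keeping the labels $u,v$ exchanges the labels $u+v$ and $u-v$. By the Euclidean algorithm, for every basis $u,v$ of $\mathbb Z^2$, some sequence of flips leads to a frame with labels $u,v,u+v$.

The geodesic that misses the pair labelled $e$ is $\gamma_e$. So by Lemma 3, in each face, the midline disjoint from the side labelled $e$ has length $f(e)$.

**Lemma 4.** *Put $t=2\cosh f$. For every basis $u,v$ of $\mathbb Z^2$ and every integer $k$,*
$$k f(v)\le f(u)+f(u+kv),\tag{3}$$
$$t(u)+t(u+2v)=t(v)\,t(u+v).\tag{4}$$

*Proof.* Place in $\mathbb H^2$ a face $ABC$ whose sides $AB,BC,CA$ have labels $v,u,u+v$. Call their midpoints $O,P_1,P_0$, respectively. Then
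$$|OP_0|=f(u),\qquad |OP_1|=f(u+v),\qquad |P_0P_1|=f(v).$$
Let $D$ and $P_2$ be the images of $A$ and $P_0$ under the half-turn about $P_1$. Flipping the pair labelled $u$ produces the face $ABD$. Its sides $AB,BD,DA$ have labels $v,u+v,u+2v$ and midpoints $O,P_2,P_1$. This is the initial configuration with $u+v$ in place of $u$.

Repeating the step gives points $P_0,P_1,P_2,\dots$ in order on a line, spaced $f(v)$ apart, with $|OP_k|=f(u+kv)$. For $k>0$, (3) is the triangle inequality for $O,P_0,P_k$. For $k\le0$ it is trivial. For (4), add the laws of cosines for the supplementary angles $OP_1P_0$ and $OP_1P_2$. ∎

**Lemma 5.** *The function $f$ extends to a norm on $\mathbb R^2$.*

*Proof.* List the primitive vectors in $[-n,n]^2$ counterclockwise. Let $F_n$ agree with $f$ on these vectors and be linear on each sector between consecutive ones. Then $F_n=f$ at every lattice point of the square.

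Two consecutive vectors form a basis, since the triangle they span with $0$ contains no further lattice point. So three consecutive vectors $u,v,w$ satisfy $\det(u,v)=\det(v,w)=1$, whence $w=kv-u$ for an integer $k$. Inequality (3) for the basis $-u,v$ gives $kf(v)-f(u)\le f(w)$. This says that $F_n$ is convex across the ray through $v$. Hence $F_n$ is convex and, being homogeneous, subadditive.

Since $n$ is arbitrary, $f$ is subadditive on $\mathbb Z^2$. It extends by homogeneity and continuity to a nonzero seminorm. By the threefold symmetry of the tetrahedron, this seminorm is invariant under $\rho(x,y)=(y,-x-y)$. As $\rho$ preserves no line, the kernel of the seminorm is zero. ∎

### Proof of Theorem 2

Let $K_\alpha$ be the unit ball of $f_\alpha$. The number of nonzero lattice points in $RK_\alpha$ is $\operatorname{Area}(K_\alpha)R^2+O(R)$ for $R>0$, and is zero for small $R$. By Möbius inversion, the number of primitive ones is, for a suitable constant $M$ and $R\to\infty$,
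$$\sum_{d\le MR}\mu(d)\Big(\operatorname{Area}(K_\alpha)\frac{R^2}{d^2}+O\Big(\frac Rd\Big)\Big)=\frac6{\pi^2}\operatorname{Area}(K_\alpha)R^2+O(R\ln R),$$
where $\mu$ now denotes the Möbius function. Taking $R=L/4$ and identifying $z$ with $-z$ proves the asymptotic formula, with
$$c(\alpha)=\frac{3}{16\pi^2}\operatorname{Area}(K_\alpha).\tag{5}$$

*The limit $\alpha\to\pi/3$.* The edge length $a$ of the tetrahedron satisfies $\cosh\frac a2=1/(2\sin\frac\alpha2)$. Let $m=f(1,0)=f(0,1)=f(1,-1)$ be the length of a midline of a standard face. The law of cosines gives
$$\cosh m=\cosh^2\tfrac a2-\sinh^2\tfrac a2\,\cos\alpha=\tfrac12+\cos\alpha .$$
Also $f(x,y)\le m(|x|+|y|)$, so $\operatorname{Area}(K_\alpha)\ge2/m^2$. As $\alpha\to\pi/3$ we have $m\to0$, and hence $c(\alpha)\to\infty$.

*The limit $\alpha\to0$.* At each flip, (4) expresses $t$ of the new label as a polynomial in the values of $t$ on the three old labels. So for every primitive $z$, the number $t(z)$ is a fixed polynomial in $2\cosh m=1+2\cos\alpha$. Thus $f_\alpha$ converges pointwise on $\mathbb Z^2$ as $\alpha\to0$.

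Since $m$ is bounded, the norms $f_\alpha$ are uniformly Lipschitz, and so they converge locally uniformly. The limit $f_0$ is a nonzero $\rho$-invariant seminorm, hence a norm. If $K_0$ is its unit ball, then
$$c(\alpha)\to c_0=\frac3{16\pi^2}\operatorname{Area}(K_0).$$

*Bounds for $c_0$.* In the limit, $t=3$ on the standard labels, and (4) gives $t(1,1)=6$ and $t(2,1)=15$. Therefore
$$f_0(1,0)=0.9624\ldots,\qquad f_0(1,1)=1.7627\ldots,\qquad f_0(2,1)=2.7035\ldots$$
The maps $\rho$, $z\mapsto-z$ and $(x,y)\mapsto(y,x)$ preserve $K_0$. They generate a dihedral group of order $12$, with fundamental sector $\Sigma=\{0\le y\le x\}$. Hence $c_0=\frac9{4\pi^2}\operatorname{Area}(K_0\cap\Sigma)$.

For $b_1,b_2>0$, let $\Delta(b_1,b_2)$ be the triangle with vertices $0$, $(1,0)/b_1$ and $(1,1)/b_2$. Its area is $1/(2b_1b_2)$. By convexity, $K_0\cap\Sigma$ contains $\Delta(0.963,\,1.763)$.

For the other direction, choose a linear function $\lambda\le f_0$ with $\lambda(2,1)=f_0(2,1)$. Then
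$$\lambda(1,0)\ge f_0(2,1)-f_0(1,1)>0.94,\qquad \lambda(1,1)\ge f_0(2,1)-f_0(1,0)>1.74 .$$
Since $\lambda\le1$ on $K_0$, the set $K_0\cap\Sigma$ lies in $\Delta(0.94,\,1.74)$. Consequently
$$0.067<\frac{9}{8\pi^2\cdot0.963\cdot1.763}\le c_0\le\frac{9}{8\pi^2\cdot0.94\cdot1.74}<0.070 .\qquad∎$$

At $\alpha=0$ the numbers $t(z)/3=1,2,5,\dots$ are the Markov numbers. The limiting counting problem is the one studied by Zagier [10] and by McShane and Rivin [6].
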